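\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\rH}{\mathrm H}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\tG}{\widetilde G}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Alb}{Alb}
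\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*,itemsep=2pt}

\title[Cameral covers and Lagrangian fibers]{Cameral covers of Grassmannians\\ and fibers of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42 (Primary); 14H40, 14D07 (Secondary)}
\keywords{Hyper-K\"ahler manifolds, Lagrangian fibrations, Cameral covers, Prym varieties, Weyl groups}

\begin{document}
\begin{abstract}
We give a criterion for a family of abelian varieties over a projective space to be the family of Prym varieties of one finite Galois cover of the Grassmannian of lines. It applies to a very general projective Lagrangian fibration in every deformation type of compact hyper-K\"ahler manifolds with $b_2\ge5$. The cover determines the fibration up to isogeny, and its group is a Weyl group when the singular fibers are mild.
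\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge2$, let $U\subset\PP^n$ be the complement of a hypersurface $\Delta$, and let $A\to U$ be a polarized abelian scheme over $\CC$. The groups $\rH^1(A_b,\QQ)$ form a variation of Hodge structure $\VV$. We write $G$ for the Grassmannian of lines in $\PP^n$, and $G^\circ\subset G$ for the set of lines meeting $\Delta$ transversally. For $\ell\in G^\circ$ and $j\colon\ell\cap U\hookrightarrow\ell$, put
\[H_\ell\coloneqq\rH^1(\ell,j_*\VV).\]
By \cite{Zucker}, these groups form a polarized variation $H$ of weight two on $G^\circ$.

Suppose that $\tG\to G$ is a finite Galois cover with group $\Gamma$, and that $W$ is a rational representation of $\Gamma$. For a general linear subspace $\Pi\subset\PP^n$ and a general point $b\in\Pi$, the lines in $\Pi$ through $b$ form a projective space $P_{b,\Pi}\subset G$. Let $Y_{b,\Pi}$ be the normalization of its preimage in $\tG$, with a resolution $\hY_{b,\Pi}$. Any $\Gamma$-stable lattice $L\subset W$ gives an abelian variety
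\[\Prym(Y_{b,\Pi},W)\coloneqq\bigl((\Alb(\hY_{b,\Pi})\otimes_\ZZ L)^\Gamma\bigr)^0,\]
whose isogeny class depends only on $W$. We omit $\Pi$ when $\Pi=\PP^n$, and write $\sim$ for isogeny.

We first prove a general criterion.

\begin{theorem}\label{thm:criterion}
Suppose that $A$ is not isotrivial and that $\End(A_b)=\ZZ$ for very general $b$. Suppose also that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rH^0(\ell\cap U,\VV)=0$ for every line $\ell$ through a general point of $\PP^n$, and
\item $H_\ell^{2,0}$ consists of classes invariant under $\pi_1(G^\circ,\ell)$.
\end{enumerate}
Then there are a canonical connected finite Galois cover $\tG\to G$ and a faithful rational representation $W$ of its group $\Gamma$ with the following properties.
\begin{enumerate}
\item For a general linear subspace $\Pi$ of any dimension at least two, there is an abelian variety $J_\Pi$ with $\rH^1(J_\Pi,\QQ)\cong\IH^2(\Pi,\VV)(1)$ such that
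\[\Prym(Y_{b,\Pi},W)\sim A_b\times J_\Pi\qquad\text{for general }b\in\Pi.\]
\item The pair $(\tG\to G,W)$ determines $A$ up to isogeny over $\CC(\PP^n)$.
\item The representation $W$ is absolutely irreducible, and $\dim(W)\ge n-1$.
\end{enumerate}
\end{theorem}

We call $\tG\to G$ the \emph{cameral cover} of $A$. When $\Pi$ is a plane, $Y_{b,\Pi}$ is a curve with a Galois map to $\PP^1$. Part (a) then has the same form as the description of Hitchin fibers by cameral curves \cite{Donagi,Kanev}.

The local system $W$ is the non-constant part of $H$, and (ii) makes its monodromy finite. The difficulty is to show that $W$ is non-zero and retains all of $\VV$. In Proposition~\ref{prop:inversion}, we blow up $b$ and project from it. The exceptional divisor contributes a copy of $\VV_b$ to intersection cohomology, and (i) prevents this copy from being supported on special lines. This is an instance of Radon inversion in the sense of Brylinski \cite{Brylinski}.

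For (c), we realize the vectors of $W$ as sections of $A$ over lines. Evaluation at $b$ gives a finite equivariant morphism from $Y_b$ to a power of $A_b$ (Lemma~\ref{lem:finite}). The bound on $\dim(W)$ comes from a chain of fixed loci in $Y_b$, which we construct following an idea of Gaffney and Lazarsfeld \cite{GL}.

\subsection{Fibers of Lagrangian fibrations}

Every compact hyper-K\"ahler manifold with $b_2\ge5$ deforms to one with a Lagrangian fibration \cite{EM,OAI-SYZ}. The base is $\PP^n$ by \cite{OAI-base}, and Liu \cite{Liu} gave a short proof of this for bases with quotient singularities. The next question is which abelian varieties occur as fibers. The standard examples are built from curves on symplectic surfaces or from cubic fourfolds. For an arbitrary deformation type, no such auxiliary variety is given. Our main theorem constructs one.

\begin{theorem}\label{thm:main}
Let $\pi\colon X\to\PP^n$, $n\ge2$, be a Lagrangian fibration of a projective hyper-K\"ahler manifold whose very general fiber is a simple abelian variety. Then its Albanese scheme $A$ satisfies the assumptions of Theorem~\ref{thm:criterion}. Moreover, for general $b\in\PP^n$:
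\begin{enumerate}
\item We have $\Prym(Y_b,W)\sim X_b\times J$, where $J$ is independent of $b$ and $2\dim(J)\le b_3(X)$. In particular, $X_b\sim\Prym(Y_b,W)$ if $b_3(X)=0$.
\item For $0\ne w\in W$ with stabilizer $\Gamma_w$, the quotient $Y_b/\Gamma_w$ is the normalized projective conormal variety of a positive-dimensional proper subvariety of $X_b$. The cover $Y_b/\Gamma_w\to P_b$ is its Gauss map.
\item If $\pi$ is mild in the sense of Section~\ref{sec:weyl}, then $\Gamma$ is the Weyl group of an irreducible root system of rank at least $n-1$, and $W$ is its reflection representation.
\end{enumerate}
Every Lagrangian fibration of a compact hyper-K\"ahler manifold of dimension $2n\ge4$ with $b_2\ge5$ deforms to a fibration as above.
\end{theorem}

The standard fibrations of $\mathrm{K3}^{[n]}$, generalized Kummer, and OG10 type give the root systems $A_{2n-3}$, $A_{2n+1}$, and $E_6$. The conclusion can fail if the very general fiber is not simple; see Remark~\ref{rem:examples}.

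Markushevich \cite{Markushevich} and Sawon \cite{Sawon} studied Lagrangian fibrations whose fibers are assumed to be Jacobians. Without such an assumption, Varvak \cite{Varvak} classified the Mumford--Tate groups of very general fibers, and we rely on this classification. Restriction to a line and the group $H_\ell$ are used in \cite{FWZ,High} to bound $b_2$. We take this starting point from them and claim no novelty for Lemma~\ref{lem:k3type}. The last sentence of Theorem~\ref{thm:main} was proved in \cite{Varvak} for $b_2\ge7$ and in \cite{FWZ} for $n\ge5$. A link between Gauss maps on abelian varieties and Weyl groups was found by Kr\"amer \cite{Kramer}.

Theorem~\ref{thm:main} does not classify hyper-K\"ahler manifolds. It encodes the isogeny class of a fibration in a finite cover of a fixed variety, and we do not determine which covers occur.

\section{The cameral cover}\label{sec:cover}

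In this section and the next one, $A\to U$ satisfies the assumptions of Theorem~\ref{thm:criterion}.

By the theorem of the fixed part, the invariants of $H$ form a subvariation $H^{\mathrm{inv}}$. Let $W$ be its orthogonal complement, so that
\begin{equation}\label{eq:split}
H=H^{\mathrm{inv}}\oplus W.
\end{equation}
By (ii), $W$ has pure type $(1,1)$, so the polarization is definite on it. The monodromy also preserves a lattice in $W$. Hence its image $\Gamma$ in $\mathrm{GL}(W)$ is finite.

Let $\tG^\circ\to G^\circ$ be the corresponding connected \'etale $\Gamma$-cover, and let $\tG$ be the normalization of $G$ in $\tG^\circ$. We also regard $W$ as a representation of $\Gamma$. It is faithful, and $W^\Gamma=0$. For $y\in\tG$, we write $\ell_y$ for the underlying line.

\begin{lemma}\label{lem:connected}
For general $\Pi$ of dimension at least two and general $b\in\Pi$, the variety $Y_{b,\Pi}$ is irreducible.
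\end{lemma}

\begin{proof}
The variety of pairs $(b,\ell)$ with $b\in\ell\in G^\circ$ is a $\PP^1$-bundle over $G^\circ$, so its fundamental group maps onto $\Gamma$. Over a dense open subset of $\PP^n$, it is a topological fiber bundle with fibers $P_b\cap G^\circ$. Thus the image $\Gamma'$ of $\pi_1(P_b\cap G^\circ)$ is normal in $\Gamma$ for general $b$.

The Galois cover $\tG/\Gamma'\to G$ splits over $P_b\cap G^\circ$. Every prime divisor of $G$ is ample. By Kleiman's transversality theorem, a general $P_b$ meets it transversally at a general point. Therefore, $\tG/\Gamma'\to G$ has no branch divisor. Since $G$ is smooth and simply connected, $\Gamma'=\Gamma$. This settles the case $\Pi=\PP^n$. The remaining cases follow from Bertini's theorem, as $P_{b,\Pi}$ is a general linear subspace of $P_b$ of positive dimension.
\end{proof}

We normalize intersection complexes so that they restrict to a local system in degree zero on a dense open subset of their support. The Hodge structures below are those of \cite{Saito}.

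\begin{proposition}\label{prop:inversion}
For general $\Pi$ of dimension $k\ge2$ and general $b\in\Pi$, there is an isomorphism of Hodge structures
\[\bigl(\rH^1(\hY_{b,\Pi},\QQ)\otimes W\bigr)^\Gamma\cong\VV_b\oplus\IH^2(\Pi,\VV)(1),\]
where the representation $W$ is given type $(0,0)$. It is an isomorphism of variations as $b$ moves in a dense open subset of $\Pi$.
\end{proposition}

\begin{proof}
Let $\widetilde\Pi$ be the blow-up of $\Pi$ at $b$, and let $p\colon\widetilde\Pi\to P\coloneqq P_{b,\Pi}$ be the projection from $b$. It is a $\PP^1$-bundle whose fibers are the lines in $\Pi$ through $b$. Put $\cP\coloneqq\IC_{\widetilde\Pi}(\VV)$. Since $b\in U$, the blow-up formula reads
\begin{equation}\label{eq:blowup}
\rH^2(\widetilde\Pi,\cP)=\IH^2(\Pi,\VV)\oplus\VV_b(-1).
\end{equation}
We compute the left side again, using $p$.

First, $Rp_*\cP[k]$ is perverse. Indeed, its perverse cohomology lies in degrees $-1,0,1$. If $K$ is the term in degree $-1$, then $p^*K[1]$ is a subobject of $\cP[k]$ by \cite[Section~4.2.6]{BBD}. A non-zero subobject of $\cP[k]$ has full support. Thus $K\ne0$ would give an invariant of $\VV$ on a general fiber of $p$, contrary to (i). The term in degree $1$ vanishes by duality.

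The generic stalk of $Rp_*\cP$ is $H_\ell[-1]$. Hence the decomposition theorem gives
\begin{equation}\label{eq:decomposition}
Rp_*\cP=\IC_P(H)[-1]\oplus\bigoplus_{Z\subsetneq P}\IC_Z(M_Z)[-1-\operatorname{codim}_P(Z)]
\end{equation}
for certain local systems $M_Z$.

We claim that no divisor $Z$ occurs. Let $\ell$ be a general point of a prime divisor of $P$. It is enough to show that $\rH^2(\ell,\cP|_\ell)=0$, and there are three possible contributions to this group.
\begin{itemize}[leftmargin=*]
\item The group $\rH^2(\ell,\cH^0(\cP)|_\ell)=\rH^2_c(\ell\cap U,\VV)$ is dual to $\rH^0(\ell\cap U,\VV)$, which vanishes by (i).
\item The group $\rH^1(\ell,\cH^1(\cP)|_\ell)$ vanishes, because the sheaf is supported on the finite set $\ell\cap\Delta$.
\item The support of $\cH^2(\cP)$ has codimension at least three in $\widetilde\Pi$. Its image in $P$ has codimension at least two, so $\cH^2(\cP)|_\ell=0$.
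\end{itemize}
This proves the claim.

Consequently, every summand of \eqref{eq:decomposition} other than the first has cohomology only in degrees at least three. Since $\rH^1(P,\QQ)=0$, \eqref{eq:split} yields
\[\rH^2(\widetilde\Pi,\cP)=\IH^1(P,H)=\IH^1(P,W).\]
The variation $W$ has type $(1,1)$ and becomes constant on the finite $\Gamma$-cover $Y_{b,\Pi}\to P$. Moreover, $\IH^1(Y_{b,\Pi},\QQ)=\rH^1(\hY_{b,\Pi},\QQ)$. Therefore,
\[\rH^2(\widetilde\Pi,\cP)=\bigl(\rH^1(\hY_{b,\Pi},\QQ)\otimes W\bigr)^\Gamma(-1).\]
Comparison with \eqref{eq:blowup} gives the isomorphism. The decomposition \eqref{eq:blowup} is canonical, and so is the decomposition \eqref{eq:decomposition} by supports. Hence the isomorphism is flat in $b$ over a dense open set on which all these spaces form topologically trivial stratified families.
\end{proof}

\section{Maps to the fibers}\label{sec:maps}

Consider the smooth variety $S\coloneqq\{(y,t)\mid y\in\tG^\circ,\ t\in\ell_y\cap U\}$.

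\begin{lemma}\label{lem:sections}
There are a $\Gamma$-stable lattice $L\subset W$ and $U$-morphisms $s_w\colon S\to A$, for $w\in L$, such that
\[s_{w+w'}=s_w+s_{w'},\qquad s_{\gamma w}(\gamma y,t)=s_w(y,t),\]
and $s_w$ is not torsion for $w\ne0$.
\end{lemma}

\begin{proof}
Let $M$ be the group of rational sections of $A$ over the geometric generic line. By (i), $A$ has no constant part on that line. Hence $M$ is finitely generated by the Lang--N\'eron theorem. We identify $M$ with the group of sections over a very general line $\ell$.

By the theorem on normal functions \cite[Section~9]{Zucker}, the cohomology class of a section identifies $M_\QQ$ with the space of Hodge classes in $H_\ell$. This identification matches the Galois action with monodromy. In particular, $W\subset M_\QQ$.

Choose a Galois-stable subgroup of $M$ spanning $W$, and multiply it by the order of $M_{\mathrm{tors}}$. The result is a torsion-free subgroup $L$, on which the Galois group acts through $\Gamma$. Its elements are therefore rational $U$-maps $S\dashrightarrow A$ with the stated properties. They are morphisms, because a rational section of an abelian scheme over a smooth variety is regular.
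\end{proof}

Fix a general point $b\in\PP^n$. The formula $z_w(y)\coloneqq s_w(y,b)$ defines a rational map $Y_b\dashrightarrow A_b$. As $Y_b$ may be singular, its regularity needs an argument.

\begin{lemma}\label{lem:regular}
For every $w\in L$, the map $z_w$ is a morphism.
\end{lemma}

\begin{proof}
Let $(y,a)$ lie in the closure of the graph of $z_w$. Choose a smooth pointed curve $(C,0)$ mapping to this closure, such that $0$ maps to $(y,a)$ and $C\setminus\{0\}$ lies over $G^\circ$. On the smooth surface
\[\{(c,t)\mid c\in C,\ t\in\ell_c\cap U\},\]
the map $s_w$ induces a rational section of the pullback of $A$. This section is regular. Restricting it to $c=0$, we see that $a$ is the value at $b$ of a section of $A$ over $\ell_y\cap U$.

By (i) and the Lang--N\'eron theorem, there are only countably many such sections. Hence the closure of the graph has countable, and therefore finite, fibers over $Y_b$. It is birational to the normal variety $Y_b$, so Zariski's main theorem applies.
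\end{proof}

Together, the maps $z_w$ define a $\Gamma$-equivariant morphism
\[z\colon Y_b\longrightarrow\Hom(L,A_b).\]

\begin{lemma}\label{lem:finite}
The representation $W$ is non-zero and absolutely irreducible. For general $b$, the morphism $z$ is finite, and $z_w$ is non-constant for every $w\ne0$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:inversion} shows that $W\ne0$. Write $W=\bigoplus W_i$ with $W_i$ irreducible over $\QQ$, and put $L_i\coloneqq L\cap W_i$.

Suppose that $z_w$ is constant for all $w\in L_i$. Then $z_{\gamma w}=z_w$ by equivariance. As $W^\Gamma=0$, we get $|\Gamma|z_w=z_{\sum_\gamma\gamma w}=0$. This cannot hold for general $b$, because $s_w$ is not torsion for $w\ne0$. Hence, for general $b$, each map $Y_b\to\Hom(L_i,A_b)$ is non-constant. It induces a non-zero $\Gamma$-invariant morphism of Hodge structures
\[\rH_1(\hY_b,\QQ)\otimes W_i\longrightarrow\rH_1(A_b,\QQ).\]
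Thus $\Hom(\Prym(Y_b,W_i),A_b)_\QQ$ is a non-zero vector space over the division algebra $\End_\Gamma(W_i)$.

Now take $b$ very general. By Proposition~\ref{prop:inversion}, $\Prym(Y_b,W)\sim A_b\times J$ for a fixed abelian variety $J$. Only countably many polarized abelian varieties are isogenous to factors of $J$. Since $A$ is not isotrivial and $A_b$ is simple, $\Hom(J,A_b)=0$. Therefore,
\[\bigoplus_i\Hom(\Prym(Y_b,W_i),A_b)_\QQ\cong\End(A_b)_\QQ=\QQ.\]
It follows that there is a single summand and that $\End_\Gamma(W)=\QQ$.

We return to a general point $b$. The elements $w\in L$ with $z_w$ constant form a proper saturated $\Gamma$-stable subgroup, which must be zero. Finally, choose a $\Gamma$-linearized ample line bundle on $\Hom(L,A_b)$. Its pullback by $z$ is nef and not numerically trivial. A power of the pullback descends to $Y_b/\Gamma=P_b\cong\PP^{n-1}$, so it is ample. Hence $z$ is finite.
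\end{proof}

We use the following form of the Fulton--Hansen theorem \cite[Section~3.2]{FOV}. Let $T$ be an irreducible projective variety of dimension $d>r$, and let $T\to\PP^r\times\PP^r$ be finite. Then the preimage of the diagonal is connected, and it stays connected after removing any closed subset of dimension less than $d-r-1$.

\begin{lemma}\label{lem:rank}
We have $\dim(W)\ge n-1$.
\end{lemma}

\begin{proof}
Let $Z\subset Y_b$ be an irreducible subvariety of dimension $k\ge1$, and let $\Gamma_Z\subset\Gamma$ be the subgroup fixing every point of $Z$. We will find an irreducible subvariety $Z'\subset Z$ with
\begin{equation}\label{eq:drop}
\dim(Z')=k-1,\qquad W^{\Gamma_{Z'}}\subsetneq W^{\Gamma_Z}.
\end{equation}
Starting from $Z=Y_b$ and repeating this $n-1$ times proves the lemma.

First, $W^{\Gamma_Z}\ne0$. Otherwise $\Gamma_Z$ would have finitely many fixed points on $\Hom(L,A_b)$. Then $z$ would contract $Z$, against Lemma~\ref{lem:finite}. Let $N\subset\Gamma$ be the subgroup acting trivially on $W^{\Gamma_Z}$. It contains $\Gamma_Z$, and $N\ne\Gamma$ because $W^\Gamma=0$.

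The fiber product $Z\times_{P_b}Y_b$ is the union of the graphs
\[Z_\gamma\coloneqq\{(x,\gamma x)\mid x\in Z\},\qquad\gamma\in\Gamma.\]
Let $T_1$ be the union of those with $\gamma\in N$, and let $T_2$ be the union of the others. Both are non-empty. They have no common component, since $\Gamma_Z\subset N$. The connectedness theorem for $Z\times Y_b\to P_b\times P_b$ gives $\dim(T_1\cap T_2)=k-1$.

Hence there are $\gamma\in N$ and $\gamma'\notin N$ which agree on an irreducible subvariety $Z'\subset Z$ of dimension $k-1$. The group $\Gamma_{Z'}$ contains $\Gamma_Z$ and the element $\gamma^{-1}\gamma'\notin N$. This gives \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Part (a) is Proposition~\ref{prop:inversion}. By the same proposition, the first cohomology groups of the varieties $\Prym(Y_b,W)$ form the sum of $\VV$ and a constant variation. As $\VV$ has no invariants, it is the quotient of this sum by its invariant part. A rational variation of weight one determines an abelian scheme up to isogeny, so (b) follows. Part (c) combines Lemmas~\ref{lem:finite} and~\ref{lem:rank}.
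\end{proof}

\section{Fibers of Lagrangian fibrations}\label{sec:lagrangian}

Let $\pi\colon X\to\PP^n$, $n\ge2$, be a Lagrangian fibration of a projective hyper-K\"ahler manifold with symplectic form $\sigma$. Its critical values form a hypersurface $\Delta$ \cite{HO}. Let $A\to U$ be the Albanese scheme of the smooth fibers, and write $X_\Pi\coloneqq\pi^{-1}(\Pi)$ for a linear subspace $\Pi$.

By \cite[Theorem~1.2 and Corollary~1.3]{Varvak}, there are two possibilities. If $\pi$ is isotrivial, its smooth fibers are isogenous to a power of an elliptic curve. Otherwise, a very general fiber is isogenous to a product of pairwise non-isogenous abelian varieties with endomorphism ring $\ZZ$. In particular, if a very general fiber is simple, then $\pi$ is not isotrivial and $\End(A_b)=\ZZ$ for very general $b$.

\begin{lemma}\label{lem:k3type}
For a general line $\ell$, the space $H_\ell^{2,0}$ is one-dimensional and spanned by $\sigma|_{X_\ell}$. In particular, assumption \textup{(ii)} holds.
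\end{lemma}

\begin{proof}
The variety $X_\ell$ is smooth. By the decomposition theorem, the kernel of restriction from $\rH^2(X_\ell,\QQ)$ to a smooth fiber is the sum of $H_\ell$ and a Hodge structure of type $(1,1)$. Thus $H^{2,0}_\ell$ is the space of holomorphic $2$-forms on $X_\ell$ vanishing on the smooth fibers.

By \cite{Matsushita}, $R^i\pi_*\cO_X\cong\Omega^i_{\PP^n}$ for all $i$. As $\pi$ is flat, these locally free sheaves commute with base change. The Leray spectral sequence of $X_\ell\to\ell$ then gives
\[H^{0,2}_\ell=\rH^1(\ell,\Omega^1_{\PP^n}|_\ell)=\rH^1\bigl(\PP^1,\cO(-2)\oplus\cO(-1)^{n-1}\bigr)=\CC.\]
The form $\sigma|_{X_\ell}$ is non-zero because $\dim(X_\ell)>n$. Its class is invariant because it comes from $X$.
\end{proof}

\begin{lemma}\label{lem:no-invariants}
If a very general fiber of $\pi$ is simple, then assumption \textup{(i)} holds.
\end{lemma}

\begin{proof}
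Let $b\in U$ be a point with $X_b$ simple, and let $\ell$ be any line through $b$. By the theorem of the fixed part, $\rH^0(\ell\cap U,\VV)$ is a Hodge substructure of $\VV_b$. If it is non-zero, then $\VV$ is a constant variation on $\ell\cap U$. Suppose that this is the case.

In a local coordinate $t$ on $\ell\cap U$, the restriction of $\sigma$ is $dt\wedge\varphi_t$, where $\varphi_t$ is a non-zero holomorphic $1$-form on $X_t$. For a K\"ahler form $\kappa$ on $X$, integration along the fibers shows that
\[\int_{\ell\cap U}\|\varphi_t\|^2\,i\,dt\wedge d\bar t\]
is a constant multiple of $\int_{\pi^{-1}(\ell\cap U)}\sigma\wedge\bar\sigma\wedge\kappa^{n-1}$, which is finite. Here $\|\cdot\|$ is the Hodge norm, and it does not depend on $t$. Therefore, for each flat class $\lambda\in\rH_1(X_t,\ZZ)$, the holomorphic form $(\int_\lambda\varphi_t)\,dt$ on $\ell\cap U$ is square integrable. It extends to $\ell\cong\PP^1$ and so vanishes. This forces $\varphi_t=0$, which is absurd.

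The lines $\ell\not\subset\Delta$ with $\rH^0(\ell\cap U,\VV)\ne0$ form a constructible subset of $G$, since the dual groups $\rH^2_c(\ell\cap U,\VV)$ are the stalks of a constructible sheaf. Their union is constructible and misses a very general point. Hence it lies in a proper closed subset of $\PP^n$.
\end{proof}

\begin{proposition}\label{prop:simple}
A Lagrangian fibration of a compact hyper-K\"ahler manifold of dimension $2n\ge4$ with $b_2\ge5$ deforms to a projective one whose very general fiber is simple.
\end{proposition}

\begin{proof}
The base is $\PP^n$ by \cite{OAI-base}. As in \cite[Section~3]{Liu}, we deform to a projective fibration $\pi\colon X\to\PP^n$. We then take a very general deformation preserving $\pi$ and a polarization. Now $X$ has Picard number two. Its transcendental Hodge structure $T_X$ has rank $b_2-2\ge3$ and a very general period, so $\End_{\mathrm{Hdg}}(T_X)=\QQ$.

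By \cite[Corollary~1.2]{KOS}, the general singular fibers have type I, II, III, or IV. Hence the local monodromy $\tau$ around a component of $\Delta$ satisfies $\rk(\tau-1)\le2$. It is a transvection for type I. For the other types, it has finite order and two non-trivial eigenvalues $\zeta,\bar\zeta$, where $\zeta$ has order $6$, $4$, or $3$; see \cite[Section~2.2]{FWZ}. The conjugates of these operators generate the monodromy group. We also use that the monodromy invariants in $\rH^2(X_b,\QQ)$ are one-dimensional \cite{Oguiso}. In particular, $\VV$ is irreducible.

Suppose that $\pi$ is isotrivial. Then the monodromy group is finite and preserves $\rH^{1,0}(X_b)$. This representation is irreducible, since it has only one invariant Hermitian form up to scaling. Its character takes a non-real value on $\tau$, so it is not isomorphic to $\rH^{0,1}(X_b)$. Therefore, the endomorphisms of the local system $\VV$ form an imaginary quadratic field $K$, and they preserve the Hodge decomposition. Thus $K$ acts on the Hodge structure $H_\ell$. By Lemma~\ref{lem:k3type}, the smallest Hodge substructure of $H_\ell$ containing $H^{2,0}_\ell$ is isomorphic to $T_X$. This gives $K\subset\End_{\mathrm{Hdg}}(T_X)=\QQ$, which is impossible.

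Hence $\pi$ is not isotrivial, and we conclude as in \cite[Section~4]{FWZ}. For very general $b$, the Hodge structure $\VV_b$ is a sum of pairwise non-isomorphic simple ones, which monodromy permutes transitively. If there are several, then some $\tau$ cyclically permutes $m\ge2$ of them, of common dimension $d\ge2$. The inequality $(m-1)d\le\rk(\tau-1)\le2$ forces $m=d=2$, and $\tau$ fixes a non-zero vector $(u,u')$ in the sum of these two summands. Then $(u,-u')$ has eigenvalue $-1$, which is not among the eigenvalues listed above.
\end{proof}

From now on, a very general fiber of $\pi$ is assumed to be simple. By Lemmas~\ref{lem:k3type} and~\ref{lem:no-invariants}, the results of Sections~\ref{sec:cover} and~\ref{sec:maps} apply to $A$.

\subsection{Gauss maps}

The form $\sigma$ identifies $A$ with a quotient of $T^*U$ by a Lagrangian family of lattices. Thus the canonical symplectic form of $T^*U$ descends to a form $\omega$ on $A$. The cotangent space of $A_b$ at any point is $T_b\PP^n$, whose projectivization is $P_b$.

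For an irreducible subvariety $Z\subsetneq A_b$, the \emph{projective conormal variety} $\Lambda_Z\subset A_b\times P_b$ is the closure of the set of pairs $(a,\ell)$ such that $a\in Z_{\mathrm{reg}}$ and $T_b\ell$ annihilates $T_aZ$. It is irreducible of dimension $n-1$. The projection $\Lambda_Z\to P_b$ is the \emph{Gauss map}.

\begin{proposition}\label{prop:gauss}
Let $b$ be general, let $0\ne w\in L$, and put $Z_w\coloneqq z_w(Y_b)$. Then $0<\dim(Z_w)<n$, and $y\mapsto(z_w(y),\ell_y)$ identifies $Y_b/\Gamma_w$ with the normalization of $\Lambda_{Z_w}$.
\end{proposition}

\begin{proof}
We first show that $s_w^*\omega$ is pulled back from $\tG^\circ$. Choose a subvariety $R\subset X$ which is generically finite of degree $d>0$ over $\PP^n$. For general $(y,t)\in S$, translate the cycle $R_t\subset X_t$ by $s_w(y,t)$ and subtract $R_t$. This gives a family of zero-cycles of degree zero in the fibers of $\pi$, with Albanese image $d\,s_w$.

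Let $\eta$ be the $2$-form induced from $\sigma$ by this family \cite{Mumford}. It is regular on every smooth birational model of $S$, in particular on the $\PP^1$-bundle $\{(y,t)\mid y\in\tG^\circ,\ t\in\ell_y\}$. Hence $\eta$ is pulled back from $\tG^\circ$.

A local section of $\pi$ over $U$ identifies $X$ with $A$. With a suitable sign convention, it identifies $\sigma$ with the sum of $\omega$ and a form from the base. The latter contributes nothing to $\eta$, as our cycles have degree zero. Moreover, $(s+s')^*\omega=s^*\omega+s'^*\omega$ for any two maps $s,s'$ to $A$ over $U$. Therefore, $\eta=d\,s_w^*\omega$, which proves the assertion.

Let $y\in Y_b$ be general and let $\xi\in T_yY_b$. Let $v$ span $T_b\ell_y$. We view both as tangent vectors of $S$ at $(y,b)$, with $t$ fixed along $\xi$ and $y$ fixed along $v$. Then $ds_w(\xi)=dz_w(\xi)$ lies in the vertical tangent space $T_b^*\PP^n$, while $ds_w(v)$ projects to $v$. Consequently,
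\[0=(s_w^*\omega)(\xi,v)=\pm\langle dz_w(\xi),v\rangle.\]
By Lemma~\ref{lem:finite}, $0<\dim(Z_w)\le\dim(Y_b)=n-1$. By generic smoothness, the last equation says that $(z_w(y),\ell_y)\in\Lambda_{Z_w}$.

The resulting morphism $Y_b\to\Lambda_{Z_w}$ is finite, because $Y_b\to P_b$ is finite. It is surjective by dimension. For general $y$, the points $y$ and $\gamma y$ have the same image exactly when $z_{\gamma^{-1}w-w}(y)=0$. By Lemma~\ref{lem:finite}, this means that $\gamma\in\Gamma_w$. Hence $Y_b/\Gamma_w\to\Lambda_{Z_w}$ is finite and birational.
\end{proof}

\subsection{Weyl groups}\label{sec:weyl}

We call $\pi$ \emph{mild} if
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item the local monodromy of $\VV$ around every component of $\Delta$ is a transvection, and
\item for $b$ outside a closed subset of codimension at least three and for $k=1,2$, the locus in $X_b$ where $d\pi$ has corank at least $k$ has dimension at most $n-k$.
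\end{enumerate}
Condition (M1) holds when the general singular fibers have type I. Condition (M2) holds for the local models of compactified Jacobians in versal families of curves with one node, two nodes, or one cusp.

\begin{proposition}\label{prop:weyl}
If $\pi$ is mild, then $\Gamma$ is generated by reflections of $W$.
\end{proposition}

\begin{proof}
As $G$ is simply connected, $\Gamma$ is generated by the conjugates of the local monodromies around the divisorial components of $G\setminus G^\circ$. Let $\ell_0$ be a general point of such a component. Either $\ell_0$ is simply tangent to $\Delta$ at one smooth point and transversal elsewhere, or it is a general line meeting a component $Z$ of $\operatorname{Sing}(\Delta)$ of dimension $n-2$.

In the first case, a nearby line $\ell$ contains a small disc $D$ with two points of $\Delta$. Both have the same local monodromy, which is a transvection by (M1). Thus $\chi(D,j_*\VV)=2n-2$ and $h^0(D,j_*\VV)=2n-1$, so $h^1(D,j_*\VV)=1$. Outside $D$, the family of lines with their local systems is trivial near $\ell_0$. Hence the monodromy fixes the kernel of $H_\ell\to\rH^1(D,j_*\VV)$, which has codimension at most one. Having finite order, it acts on $W$ as a reflection or as the identity.

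In the second case, we show that the monodromy is trivial. We may take $\ell_0$ in a general plane $\Pi$, passing through a point $b\in\Pi\cap Z$. By Bertini's theorem, $X_\Pi$ is smooth and $X_{\ell_0}$ is smooth outside $X_b$.

Generic smoothness, applied to a stratification of $\pi^{-1}(Z)$, shows that the image of $d\pi_x$ contains $T_bZ$ for every $x\in X_b$. At a point of corank one, this image is therefore a member of the pencil of hyperplanes containing $T_bZ$. Such a point is singular on $X_{\ell_0}$ only if the image is $T_bZ+T_b\ell_0$, which is a general member of the pencil. By (M2) with $k=1$, these points form a set of dimension at most $n-2$. By (M2) with $k=2$, the same bound holds for the points of higher corank. Thus
\[\dim(\operatorname{Sing}(X_{\ell_0}))\le n-2.\]

Move $\ell_0$ in a general pencil of lines in $\Pi$. The varieties $X_\ell$ have dimension $n+1$, and the total space of the pencil is smooth. By perversity of vanishing cycles, the reduced cohomology of the Milnor fibers vanishes in degrees less than $(n+1)-(n-2)=3$. Hence $\rH^2(X_{\ell_0},\QQ)\to\rH^2(X_\ell,\QQ)$ is surjective. The monodromy is therefore trivial on $\rH^2(X_\ell,\QQ)$, and so on its subquotient $H_\ell$.
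\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumptions of Theorem~\ref{thm:criterion} hold by \cite{Varvak} and Lemmas~\ref{lem:k3type} and~\ref{lem:no-invariants}. The decomposition theorem for $\pi$ embeds $\IH^2(\PP^n,\VV)$ in $\rH^3(X,\QQ)$, so Theorem~\ref{thm:criterion}(a) gives (a). Part (b) is Proposition~\ref{prop:gauss}, applied to a multiple of $w$ lying in $L$. An irreducible finite reflection group defined over $\QQ$ is a Weyl group. Hence (c) follows from Proposition~\ref{prop:weyl} and Theorem~\ref{thm:criterion}(c). The last assertion is Proposition~\ref{prop:simple}.
\end{proof}

\begin{remark}\label{rem:examples}
Suppose that $\VV$ is the vanishing cohomology of the members of a linear system on a variety $\Sigma$. A line $\ell$ is then a pencil. Blowing up its base locus shows that $W$ is the vanishing cohomology of that base locus.

For the Beauville--Mukai system of a general K3 surface of degree $2n-2$, the base locus consists of $2n-2$ points, and $\Gamma=\mathfrak S_{2n-2}$. In particular, the bound $\dim(W)\ge n-1$ is attained for $n=2$. For the generalized Kummer fibration of a general $(1,n+1)$-polarized abelian surface with $n\ge4$, there are $2n+2$ base points, $\Gamma=\mathfrak S_{2n+2}$, and $J$ is isogenous to the surface. For the intermediate Jacobian fibration of a general cubic fourfold \cite{LSV}, the base locus is a cubic surface, and $\Gamma$ is the Weyl group of $E_6$.

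On the other hand, let $\Sigma\to\PP^1$ be an elliptic K3 surface, and consider $\Sigma^{[n]}\to\PP^n$. The restriction of $\VV$ to a general line is the direct image of the variation of $\Sigma\to\PP^1$ under a map $\PP^1\to\ell$ of degree $n$. Hence $H$ is constant and $W=0$. This explains the simplicity assumption in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
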